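# Universality and connectivity of complexes of discrete Morse functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the complex of discrete Morse functions of a simplex is universal: up to suspension, every finite complex is a homotopy retract of it once the simplex is large enough. In particular it is not a wedge of spheres, and any prescribed torsion occurs in a positive proportion of all degrees. We also determine, up to an absolute constant, the best general connectivity bound in terms of the dimension and the size and maximum degree of the Hasse diagram. This disproves a conjecture of Scoville and Zaremsky.

## 1. Introduction

The Morse complex $\mathfrak M(K)$ of a finite simplicial complex $K$ was introduced by Chari and Joswig [CJ]. Its faces are the acyclic matchings on the Hasse diagram of the nonempty faces of $K$. Capitelli and Minian [CM] proved that the isomorphism type of $\mathfrak M(K)$ determines a connected $K$. Much less is known about its topology.

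**The simplex.** Chari and Joswig raised the problem of understanding $\mathfrak M(\Delta^n)$. They showed that $\mathfrak M(\Delta^1)\simeq S^0$ and $\mathfrak M(\Delta^2)\simeq\bigvee^4S^1$, and computed the homology of $\mathfrak M(\Delta^3)$. Scoville [S] recently showed that $\mathfrak M(\Delta^3)\simeq\bigvee^{99}S^4$ and computed the $f$-vector of $\mathfrak M(\Delta^4)$. The homotopy type is unknown for every $n\ge4$ [S, KO]. Two natural subcomplexes are wedges of spheres for all $n$: the Morse complex of the complete graph (Kozlov [K1]) and the complex of strong Morse matchings (Knudson and Owens-White [KO]).

We show that $\mathfrak M(\Delta^n)$ itself is, up to suspension, arbitrarily complicated. Call $Y$ a *homotopy retract* of $Y'$ if the identity of $Y$ factors through $Y'$ up to homotopy.

**Theorem A.** *Let $X$ be a nonempty finite simplicial complex. For all sufficiently large $n$ and every integer $j$ with*
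$$0.372\cdot 2^n\le j\le 0.374\cdot 2^n,$$
*a wedge of $2^{2^{n-10}}$ copies of $\Sigma^jX$ is a homotopy retract of $\mathfrak M(\Delta^{n-1})$.*

Thus every finite abelian group is a direct summand of $H_j(\mathfrak M(\Delta^{n-1});\mathbb Z)$ for a positive proportion of the degrees $j\le\dim\mathfrak M(\Delta^{n-1})=2^{n-1}-2$, once $n$ is large.

**Connectivity.** Let $\eta(K)$ be the connectivity of $\mathfrak M(K)$ plus $2$. Let $h$ be the number of edges of the Hasse diagram of $K$, and $d$ its maximum degree. Scoville and Zaremsky proved that $\eta(K)$ is at least the maximum vertex degree of $K$ [SZ, Theorem 2.7]. They conjectured that $\eta(K)\ge h/(2d)$ [SZ, Conjecture 2.8], and proved this for graphs.

**Theorem B.**

1. *If $\dim K=k\ge1$, then*
$$\eta(K)\ \ge\ \frac{\dim\mathfrak M(K)+1}{k+1}\ \ge\ \frac{h}{(k+1)(d+1)}.$$
2. *For each $k\ge4$ there are $k$-dimensional complexes with $h/d$ arbitrarily large and $\eta(K)<8h/(kd)$.*

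So the conjecture fails in every dimension $k\ge16$, and the correct general order is $h/(kd)$. For the simplex and large $n$, the two theorems give
$$\frac{2^{n-1}-1}{n}\ \le\ \eta(\Delta^{n-1})\ \le\ \frac38\,2^n,$$
whereas the bound of [SZ] is $n-1$. We do not close this gap of order $n$, and we do not determine the full homotopy type.

**Conventions.** We use the notation $\mathfrak M(H)$ for any finite family $H$ of finite sets, called *cells*. Write $a\prec b$, and call $a$ a *facet* of $b$, if $a\subset b$ and $|b|=|a|+1$. Given a matching, direct its edges upward and all other edges downward. The matching is acyclic if there is no directed cycle. Unmatched cells are *critical*.

Every directed cycle lies in one *layer* $(i,i+1)$, that is, it alternates between sizes $i$ and $i+1$. An edge $a\prec b$ between critical cells is *blocked* if there is another directed path from $b$ to $a$. A blocked edge cannot be added to an acyclic matching.

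Juxtaposition denotes union of sets or letters.

## 2. Constructing retracts

We use two kinds of *pieces*. Each has a set of cells, a complex of matchings on those cells, and a distinguished maximal face.

* A **fork** $[a;b,b']$ consists of a cell $a$ and two of its neighbours, the *leaves* $b,b'$. Its complex consists of two points, the edges $\{a,b\}$ and $\{a,b'\}$. The first is distinguished.
* A **cube** is a Boolean interval $Q$ with eight cells. Its complex is $\mathfrak M(Q)$. Its distinguished face is an acyclic matching with one edge in each of the three directions.

**Lemma 1.** *If the distinguished face of a piece has $w$ elements, there is a map from $S^{w-1}$ to the complex of the piece with degree $\pm1$ on that face.*

*Proof.* This is clear for forks. Write $Q=\{0,1\}^3$, with directions indexed modulo $3$. Two edges in directions $i+1$ and $i-1$ are disjoint exactly when their $i$-th coordinates differ. Hence the maximal matchings are:

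* three tetrahedra $T_i$, each consisting of the four edges in direction $i$;
* six tetrahedra $T_{i,\epsilon}$, consisting of the two edges in direction $i+1$ with $x_i=\epsilon$ and the two in direction $i-1$ with $x_i=1-\epsilon$;
* eight triangles indexed by $(\epsilon_1,\epsilon_2,\epsilon_3)\in\{0,1\}^3$, with one side in each $T_{i,\epsilon_i}$.

A directed cycle requires three matching edges in the middle layer. In a triangle, the edge in direction $i$ has lower end of rank $\epsilon_{i-1}+1-\epsilon_{i+1}$. So only the triangles $000$ and $111$ are excluded from $\mathfrak M(Q)$.

Contract each $T_i$ to a point. Each $T_{i,\epsilon}$ then deformation retracts to an arc. Thus $\mathfrak M(Q)$ is homotopy equivalent to a triangle with doubled sides and six attached $2$-cells.

The six indices form a hexagon in $\{0,1\}^3$. Deleting any one leaves a path along which every coordinate changes. Two $2$-cells whose indices differ only in coordinate $i$ make the two arcs of the $i$-th pair homotopic. So any five of the $2$-cells kill the fundamental group. The boundary of the sixth therefore bounds a disc in the rest of the complex, which gives the required map. ∎

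A *system* is a collection of pieces with disjoint sets of cells. We write $S$ for the join of their complexes and $W$ for the union of their distinguished faces. The next lemma is a version of the standard device of detecting a sphere by a maximal face.

**Lemma 2.** *Suppose a system in $H$ has $W\in\mathfrak M(H)$ and $w=|W|\ge3$. Let $L$ be the link of $W$, and suppose $S*L\subset\mathfrak M(H)$. Then there is a map $\Sigma^wL\to S*L$ whose composite with*
$$\mathfrak M(H)\longrightarrow\mathfrak M(H)/\{F:F\not\supseteq W\}$$
*is a homotopy equivalence. In particular, $\Sigma^wL$ is a homotopy retract of $\mathfrak M(H)$.*

Here $\Sigma^wL=S^{w-1}*L$, which is $S^{w-1}$ if $W$ is maximal.

*Proof.* Joining the maps of Lemma 1 gives a map $S^{w-1}\to S$ of degree $\pm1$ on $W$. Join it with the identity of $L$. The quotient is $(W*L)/(\partial W*L)\simeq\Sigma^wL$. For a reduced cycle $\gamma$ of $L$, the composite sends $[S^{w-1}]*\gamma$ to $\pm W*\gamma$. It is therefore a homology isomorphism between simply connected complexes, and Whitehead's theorem applies. ∎

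We first realize $X$ in a family that need not be a simplicial complex.

**Lemma 3.** *There is a family $R$ of nonempty sets of two consecutive sizes such that some suspension of $X\vee\Sigma X$ is a homotopy retract of $\mathfrak M(R)$.*

*Proof.* The barycentric subdivision of $X\vee\Sigma X$ is the complex of independent sets of a graph $G$ with at least one edge. Let $T$ be the set of ordered pairs of adjacent vertices. Use as letters the elements of $T$, two letters $i,i'$ for each vertex $i$, and a letter $\omega$. For each vertex $i$ and each $a=(i,j)\in T$, put
$$\sigma_i=Ti,\qquad \lambda_a=(T\setminus a)\,ii',\qquad \mu_a=(T\setminus a)\,i'j.$$
These are the lower members of $R$. The upper members, with all their facets in $R$, are:

| upper member | facets in $R$ |
|---|---|
| $\tau_i=Tii'$ | $\sigma_i$ and all $\lambda_{(i,j)}$ |
| $\lambda_aj$ | $\lambda_a,\ \mu_a$ |
| $\mu_aa$ | $\mu_a,\ \sigma_j$ |
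| $\lambda_a\omega$ | $\lambda_a$ |
| $\mu_a\omega$ | $\mu_a$ |

Take the forks $[\lambda_a;\lambda_aj,\lambda_a\omega]$ and $[\mu_a;\mu_aa,\mu_a\omega]$. The only edges between critical cells of $W$ are the edges $\sigma_i\prec\tau_i$. Paths through matched edges lead from $\tau_i$ to $\sigma_j$ exactly when $i$ and $j$ are adjacent. So the link of $W$ is the complex of independent sets of $G$. No cycle passes through a cell containing $\omega$, so Lemma 2 applies. ∎

To prove Theorem A, we will construct a system in the simplex that leaves only a copy of $R$ available for further matching.

## 3. Two systems on eight letters

Fix letters $\alpha,\beta$. A *base* is a set $u$ containing neither of them. Four cells lie *over* $u$:
$$u^0=u,\qquad u^1=u\alpha\beta,\qquad
(u^c,u^m)=\begin{cases}(u\alpha,u\beta)&|u|\text{ even},\\(u\beta,u\alpha)&|u|\text{ odd}.\end{cases}$$
We write $u^\bullet$ for either of $u^c,u^m$. If $u\prec t$, then $u^c\prec t^m$ and $u^m\prec t^c$. In particular, **no two $c$-cells are adjacent**. An edge is *horizontal* if it changes the base.

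Over a base $u$ we have two standard forks:
$$\vee\text{-fork }[u^0;u^m,u^c],\qquad\wedge\text{-fork }[u^1;u^m,u^c].$$
Over a pair of bases $u\prec t$ we have a cube, written $(u,t)$, with one of two distinguished faces:

* type $\vee$: $\{u^0,u^m\},\ \{t^0,t^m\},\ \{u^1,t^1\}$;
* type $\wedge$: $\{u^m,u^1\},\ \{t^m,t^1\},\ \{u^0,t^0\}$.

In both cases the critical cells are $u^c,t^c$. Cubes have type $\wedge$ unless stated otherwise.

**Lemma 4.** *Suppose the upward horizontal edges of a directed cycle lie over pairs of an acyclic matching of bases. Then the cycle lies over a single such pair, and is the middle hexagon of its eight cells.*

*Proof.* An acyclic matching admits a linear extension of inclusion in which matched elements are consecutive [K2, Theorem 11.2]. Identify the two bases in each pair. Along the cycle, the position of the base in the resulting order never increases, so it is constant. The only possible directed cycle on the cells over one base or one pair is the middle hexagon. ∎

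We now define two systems $E$ and $O$, called *blocks*, on the base letters $v,x,y,z,q,r$. Block $E$ leaves a cell available for the copy of $R$. Block $O$ avoids the empty set, which is missing from the Hasse diagram of a simplex.

**Both blocks contain:**

* $\vee$-forks over $v,\ vy,\ vz$;
* $\wedge$-forks over $vxq,\ vyq,\ vzq,\ vxzq$;
* the forks
$$\begin{aligned}F_1&=[v^1;(vx)^1,(vz)^1],&F_2&=[(vx)^c;(vxz)^m,(vx)^0],\\F_3&=[(vxz)^c;(vx)^m,(vxz)^1],&F_4&=[(vxzq)^0;(vxz)^0,(vxq)^0];\end{aligned}$$
* the cubes $(xz,xyz)$ and $(yz,vyz)$, of type $\vee$;
* the cubes $(y,xy),\ (z,zq),\ (vr,vxr)$.

**Block $E$ also contains:**

* the $\wedge$-fork over $vyzq$;
* the fork $F_5=[(vyzq)^0;(vzq)^0,(vyq)^0]$;
* the cubes $(\emptyset,x),\ (r,xr),\ (q,qr),\ (xq,xzq),\ (yq,yzq),\ (vq,vqr)$.

**Block $O$ also contains:**

* $\wedge$-forks over $\emptyset,\ q,\ vq,\ yq,\ yqr$;
* the forks $G_1=[(vq)^0;q^0,(vzq)^0]$ and $G_2=[(yq)^0;(yqr)^0,(vyq)^0]$;
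* the cubes $(x,xr),\ (r,qr),\ (xq,xyq),\ (yr,vyr),\ (xzq,xyzq),\ (yzq,vyzq)$.

The bases used so far form the downward closed families
$$K_E=\langle vxzq,vyzq,xyz,vqr,vxr\rangle,\qquad K_O=\langle vxzq,vyzq,xyzq,yqr,vyr,vxr\rangle,$$
with $32$ and $36$ members respectively.

To complete $E$, add the cube $(vxy,vxyz)$. To complete $O$, add $(vqr,vyqr)$, $(vxy,vxyq)$ and $(vxyz,vxyzq)$, in that order. In each case the bases used now form a cone with apex $v$. Cover the remaining bases by cubes $(u,uv)$, in order of size. The family of used bases remains downward closed after each addition.

Block $E$ has $13$ forks and $27$ cubes, so its distinguished matching has $94$ edges. A covering by $32$ cubes has $96$.

**Lemma 5.** *The blocks have the following properties.*

(a) *Every matching in $S$ is acyclic.*

(b) *The critical cells of $W$ are $c$-cells and the following exceptional cells:*
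$$(vy)^1,\ (vz)^1,\ (vxz)^1,\ (vx)^0,\ (vxq)^0,\ (vyq)^0,\quad\text{and, in }O,\ (vzq)^0.$$
*Every edge between critical cells is blocked. The cell $(vy)^1$ belongs to no piece.*

(c) *For any matching in the complex $S$ of $E$, consider a directed path in layer $(3,4)$ starting at $(vy)^1$. Any later cell of size $4$ on it whose base contains $vy$ is $(vyz)^\bullet$ or $(vyzq)^0$.*

*Proof.* (a) The cubes define a matching of bases. In $O$, also include the pairs under whichever edges of $G_1,G_2$ are used. This matching is acyclic. Indeed, within $K_E$ and $K_O$ its paths visit lower members of pairs only in the following orders:

| | size 1 | size 2 | size 3 |
|---|---|---|---|
| $E$ | $z,q,r,y$ | $xq,xz,yq,yz,vq,vr$ | |
| $O$ | $y,x,r,z,q$ | $xz,yz,xq,yq,yr,vr,vq$ | $xzq,yzq$ |

The completion adds one pair at a time to a downward closed family, so it creates no cycle.

Within a cube the matching is acyclic by definition, and the edges of $G_1,G_2$ do not lie in middle hexagons. By Lemma 4, any cycle must use a horizontal edge of some $F_i$. All these edges lie in layer $(3,4)$, to which we now restrict.

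Define a set of bases
$$Z=\begin{cases}\{u\in K_E:v\notin u\}\cup\{vyz\}&\text{in }E,\\ \{u:u\subset xyzq\}\cup\{r,xr,qr,vyz,vyzq\}&\text{in }O.\end{cases}$$
Upward edges in this layer that start over $Z$ end over $Z$. A downward edge leaving $Z$ ends at $(vy)^\bullet$ or $(vz)^\bullet$ or, in $O$, at $(vyq)^0$ or $(vzq)^0$. None of these cells can be matched upward. So a path that reaches $Z$ stays over $Z$, except possibly for its last cell.

The possible steps after a horizontal edge of an $F_i$ are:

| fork | upper end | possible next cells |
|---|---|---|
| $F_1$ | $(vx)^1$ or $(vz)^1$ | $x^1,\ z^1,\ (vx)^\bullet,\ (vz)^\bullet$ |
| $F_2,F_3$ | $(vxz)^\bullet$ | $(xz)^\bullet,\ (vz)^\bullet,\ (vxz)^0$ |
| $F_4$ | $(vxzq)^0$ | $(xzq)^0,\ (vzq)^0$, the unused leaf |
| $F_5$ | $(vyzq)^0$ | $(yzq)^0,\ (vyz)^0$, the unused leaf |

Each next cell lies over $Z$, is not matched upward, or is matched upward by a fork in a later row. Hence there is no cycle.

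(c) The facets of $(vy)^1$ are $v^1$, $y^1$ and $(vy)^\bullet$. By the analysis above, every later cell of size $4$ lies over $Z$ or appears in the middle column of the table. This gives (c).

(b) The list of critical cells is read off from the pieces. The matching $W$ has the directed path
$$v^1\to(vx)^1\to(vx)^c\to(vxz)^m\to(vxz)^0\to(vxzq)^0\to\cdots\to(vyzq)^0\to(vyz)^0\to(vyz)^m.\tag{1}$$
The dots stand for $(vzq)^0$ in $E$, and for $(xzq)^0\to(xyzq)^0\to(yzq)^0$ in $O$.

The non-horizontal edges between critical cells are $u^c\prec u^1$ for $u=vy,vz$, and $u^0\prec u^c$ for $u=vxq,vyq$ and, in $O$, $u=vzq$. Each upper end leads to $v^1$, either directly or through $(vq)^m\to(vq)^1$. Each lower end is a facet of a cell on (1). So these edges are blocked.

There are two horizontal edges between critical cells. The edge $(vz)^1\prec(vxz)^1$ is blocked by the path through the cells $u^1$ with bases
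$$vxz,\ xz,\ xyz,\ yz,\ vyz,\ vz.$$
The edge $(vx)^0\prec(vxq)^0$ is blocked by the path through the cells $u^0$ with bases
$$\begin{array}{ll}vxq,\ vq,\ vqr,\ vr,\ vxr,\ vx&\text{in }E,\\ vxq,\ xq,\ xyq,\ yq,\ yqr,\ yr,\ vyr,\ vr,\ vxr,\ vx&\text{in }O.\end{array}$$
∎

## 4. Proof of Theorem A

A *copy* of a block is obtained by choosing six letters to play the roles $v,x,y,z,q,r$ and adding a fixed disjoint set, the *offset*, to every base. If the offset has odd size, we interchange $\alpha$ and $\beta$, so that the labels $c,m$ are preserved. The bases of a copy form a Boolean interval.

Take $R$ from Lemma 3, with ground set $P$. Our base letters are those of $P$, five letters $v,y,z,q,e$, and *private* letters, each used by only one copy. Place the following copies.

* **Type 0.** One copy of $O$, with empty offset and six private letters.
* **Type 1.** For each upper member $\rho\in R$, a copy of $E$ with offset $\rho$. The letters $v,y,z,q$ play their own roles, and the other two are private.
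* **Type 2.** For each lower member $\sigma\in R$, a copy of $E$ with offset $\sigma$. The letters $v,y$ play their own roles, and the other four are private.
* **Type 3.** For each lower member $\sigma$ and each $\pi\in\{z,q,zq\}$, a copy of $E$ with offset $\sigma y\pi$. The letter $v$ plays its own role, and the other five are private.

Their intervals of bases are disjoint. For each such interval $C$, cover $Ce=\{ue:u\in C\}$ by cubes in the direction of the letter playing $x$ in that copy. Cover all remaining bases by cubes $(u,ue)$. This is a system in a simplex.

For $\rho\in R$, upper or lower, call $(\rho vy)^1$ the *port* of $\rho$. The ports lie in no piece, and their Hasse diagram is that of $R$.

**Step 1. Every matching in $S$ is acyclic.**

No edge of a piece adds a letter of $P$, so a cycle has constant intersection with $P$. If this intersection is a lower member of $R$, the cycle likewise has constant intersection with $\{z,q\}$. Thus it meets at most one of the intervals $C\cup Ce$.

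Outside these intervals, upward edges add only $e$, $\alpha$ or $\beta$. So a cycle cannot leave $C\cup Ce$ and return. Inside $C\cup Ce$ no upward edge adds $e$. The cycle therefore lies in one copy, or in a region covered by cubes of one direction. Lemmas 5(a) and 4 exclude these cases.

**Step 2. Every edge between critical cells of $W$ is blocked, except possibly edges between ports.**

All $m$-cells are matched, and no two $c$-cells are adjacent. An exceptional cell is adjacent to a $c$-cell only over the same base. By Lemma 5(b), it remains to consider adjacent exceptional cells in different copies, with bases $u\prec t$.

The base $u$ contains no private letter. Hence it belongs to a copy of type 1, or equals $\sigma vy$ in a copy of type 2. In the first case $t$ has the same intersection with $P$ as $u$, so it lies in the same copy, a contradiction. In the second case $t$ cannot belong to a copy of type 3, since it would contain both $\pi$ and a private letter. So $t=\rho vy$ for an upper member $\rho$, and both cells are ports.

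**Step 3. There are no detours between ports.**

Fix a matching in $S$. We claim that a directed path, within one layer, from the port of an upper member $\rho$ to the port of a lower member $\sigma$ is a single edge.

Exactly one step of the path removes a letter of $P$. Before that step, the path stays in the type 1 copy of $\rho$, in layer $(3,4)$ relative to its offset. If that step is the first, it arrives at the port of $\sigma$, which is unmatched, and the claim holds. Otherwise, by Lemma 5(c), it arrives at
$$(\sigma vyz)^\bullet,\qquad(\sigma vyzq)^0,$$
or a cell whose base lacks $v$ or $y$.

Let $I$ be the set of bases that

* meet $P$ in $\sigma$;
* lack $v$ or $y$;
* contain none of the private letters playing $z,q,r$ in the four copies associated with $\sigma$.

In the last of the three cases, the path has reached $I$. The copies of type 3 put $\vee$-forks over $\sigma vyz$, $\sigma vyq$ and $\sigma vyzq$. So the path cannot continue from $(\sigma vyz)^\bullet$ or $(\sigma vyq)^\bullet$. From $(\sigma vyzq)^0$ it can only go to $(\sigma vyzq)^\bullet$, and then to one of those dead ends or to a cell over $I$. In every case the path must reach $I$.

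It cannot then leave $I$. This is clear for downward steps, since no further letter of $P$ is removed. Cubes outside the copies add to the base only $e$ or a letter playing $x$. Within a copy, a base in $I$ has one of the roles $\emptyset,x,y,xy$ or, in type 2 only, $v,vx$. The first four are covered by the cubes $(\emptyset,x)$ and $(y,xy)$. The horizontal fork edges at $v,vx$ lie in relative layer $(3,4)$, whereas our path is in relative layer $(4,5)$.

The port of $\sigma$ does not lie over $I$. This contradiction proves the claim.

Now take the union of a matching in $S$ and an acyclic matching of ports. By Step 1, any cycle uses a matched edge between ports. By Step 3, it consists entirely of ports, which is impossible. Together with Step 2, this shows that the link of $W$ is $\mathfrak M(R)$ and that $S*\mathfrak M(R)$ lies in the Morse complex. So Lemma 2 applies.

**Step 4. Degrees and multiplicities.**

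Add a set $N$ of letters, bringing the total to $n$. Let $B$ be the six letters of the type 0 copy, with their roles. The bases meeting $N$ are partitioned into intervals $[s,sB]$, where $s\cap B=\emptyset$. Call $s$ *admissible* if $|s|$ is even and $|s\cap N|\ge2$. There are $a_n=(1+o(1))2^{n-9}$ admissible offsets.

For a set $J$ of admissible offsets, put a copy of $E$ on $[s,sB]$ for each $s\in J$. Cover the other new intervals by cubes in the direction of the letter of $B$ playing $v$. Write $S_J,W_J$ for the data of the enlarged system.

A cycle has constant intersection with $N$. If this intersection is nonempty, it also has constant offset $s$. So no new cycles arise. Exceptional cells in a new copy differ in at least two letters from those in any other copy. Hence the link of $W_J$ is still $\mathfrak M(R)$, and Lemma 2 still applies. Moreover,
$$|W_J|=\tfrac38\,2^n-C_X-2|J|,$$
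where $C_X$ does not depend on $n$ or $J$.

Fix $|J|=b$ and put $Y=\Sigma^{|W_J|}\mathfrak M(R)$. If $J'\ne J$ has the same size, then $W_{J'}$ contains the distinguished edge of $F_1$ in a copy indexed by $J'\setminus J$. That edge is not a vertex of $S_J*\mathfrak M(R)$. Two things follow:

* No face contains both $W_J$ and $W_{J'}$, so the quotient maps of Lemma 2 combine into a map to their wedge.
* The quotient map for $J'$ is constant on $S_J*\mathfrak M(R)$.

The composite
$$\bigvee_{|J|=b}Y\longrightarrow\mathfrak M(\Delta^{n-1})\longrightarrow\bigvee_{|J|=b}Y$$
is therefore a homology isomorphism of simply connected complexes, and hence a homotopy equivalence.

By Lemma 3, both $\Sigma^iX$ and $\Sigma^{i+1}X$ are homotopy retracts of $Y$, where $i=\frac38 2^n-2b+C'_X$ for a constant $C'_X$. Given $j$ as in the theorem, choose $b$ so that $j\in\{i,i+1\}$. Then
$$0.256-o(1)\le b/a_n\le0.768+o(1),$$
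so $\binom{a_n}{b}\ge2^{0.7a_n}\ge2^{2^{n-10}}$ for large $n$. This proves Theorem A. ∎

**Remark.** The multiplicity is optimal up to the constant in the exponent. An acyclic matching is determined by which cells are matched upward and which downward, since otherwise a symmetric difference contains a directed cycle. This is the argument of [CJ, Lemma 5.3]. So there are at most $3^{2^n}$ faces, and the total Betti number of $\mathfrak M(\Delta^{n-1})$ is $2^{\Theta(2^n)}$.

## 5. Proof of Theorem B

### The lower bound

We adapt the idea of a ground simplex, due to Belk and Forrest and used in [SZ].

Let $V$ be an acyclic matching of maximum size $\nu=\dim\mathfrak M(K)+1$. For an acyclic matching $F$, let $V(F)$ consist of the pairs of $V$ that contain neither the upper cell of a pair of $F$ nor a facet of such a cell. Then $F\cup V(F)$ is a matching. It is acyclic, because a cycle cannot pass from a pair of $F$ to a pair of $V(F)$.

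A pair of $F$ with upper cell $\tau$ excludes at most $k+1$ pairs of $V$. This is immediate if $|\tau|\le k$. If $|\tau|=k+1$, any pair containing $\tau$ also contains one of its $k+1$ facets. Hence $V(F)\ne\emptyset$ whenever $|F|\le s=\lceil\nu/(k+1)\rceil-1$.

On the barycentric subdivision of the $(s-1)$-skeleton, send each vertex $F$ to the barycentre of $V(F)$. This gives a map into the simplex $V$. It is homotopic to the inclusion by the usual triangulation of a prism: for a chain $F_0\subset\dots\subset F_t$, the faces
$$F_0,\dots,F_i,\ V(F_i),\dots,V(F_t)$$
all lie in $F_i\cup V(F_i)$. So the inclusion of the $(s-1)$-skeleton is null-homotopic, and $\eta(K)\ge s+1\ge\nu/(k+1)$.

To bound $\nu$, order the vertices of $K$ uniformly at random. Let $\mu(\sigma)$ be the first vertex of the closed star of $\sigma$. Match $\sigma$ with $\sigma\cup\{\mu(\sigma)\}$ whenever $\mu(\sigma)\notin\sigma$. Both cells have the same value of $\mu$, so this is a matching. It is acyclic because $\mu$ strictly decreases between consecutive pairs on a path within a layer.

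A closed star has at most $d+1$ vertices. So each edge of the Hasse diagram is matched with probability at least $1/(d+1)$, and $\nu\ge h/(d+1)$. This proves part 1.

### The examples

We construct a small maximal acyclic matching and apply Lemma 2. Fix $k\ge4$ and a prime $p$ with $k(k+1)<p\le2k(k+1)$. Note that $p\ge23$.

**Supports.** We use the familiar packing by subset sums. Let $\mathcal B$ be the family of $(k+1)$-subsets of $\mathbb Z_p$ with sum zero. Let $\mathcal A$ be the family of $k$-subsets $I$ with $-\sum I\in I$. A member of $\mathcal A$ lies in no member of $\mathcal B$, and every other $k$-subset lies in exactly one. Exactly $k$ of the $p$ translates of any $k$-subset belong to $\mathcal A$. Hence
$$|\mathcal A|,\ |\mathcal B|\le\frac1{k+1}\binom pk.\tag{2}$$

Let $\theta$ be the proportion of $(k+1)$-subsets $J$ having a facet in $\mathcal A$. This happens exactly when $\sum J$ is a nonzero element of $J-J$. For fixed $g\ne0$, the standard count of subsets of a cycle without consecutive elements gives
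$$\Pr(g\notin J-J)=\prod_{i=1}^k\Bigl(1-\frac{k+1}{p-i}\Bigr)\le\exp(-1/2).$$
A random translation preserves $J-J$ and makes $\sum J$ uniform. Therefore
$$\theta\ge(1-1/p)(1-\exp(-1/2))>3/8.\tag{3}$$

Now take vertices $\mathbb Z_p\times\mathbb Z_M$, with $M\to\infty$ and $k,p$ fixed. A set is *transversal* if its first coordinates are distinct. These coordinates form its *support*. A *tile* is a transversal set with support in $\mathcal B$ whose second coordinates sum to zero. Every transversal $k$-set with support outside $\mathcal A$ lies in exactly one tile.

**The funnel.** Add vertices $a_1,\dots,a_k$, and put $A_i=\{a_1,\dots,a_i\}$. For $0\le i<k$, match $\rho A_i$ with $\rho A_{i+1}$. Here $\rho$ ranges over the transversal sets of size $k-i$, with support required to lie in $\mathcal A$ when $i=0$. All these pairs lead by directed paths to $A_k$.

**The chain.** We next build a sequence of distinct sets
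$$A_k=\sigma_0\prec\tau_0\succ\sigma_1\prec\tau_1\succ\cdots\prec\tau_\ell$$
containing every tile, and match $\sigma_i$ with $\tau_i$.

For each support $J\in\mathcal B$, fix $i_0\in J$. Its tiles are parametrized by their $k$ values outside position $i_0$. List them along a Hamiltonian path in the grid $\{0,\dots,M-1\}^k$. Consecutive tiles differ by $\pm1$ at $i_0$ and at one other position $i$.

Join consecutive tiles through their facets omitting $i_0$ at odd steps, and through their facets omitting $i$ at even steps. Between the two facets insert their union, which has size $k+1$. The alternation ensures that each tile is entered and left through different facets. At the ends of each list choose any unused facet.

Join $A_k$ to the first list, and each list to the next, as follows. Write down the elements of the departing $k$-set, then $2k$ new vertices, then the elements of the arriving $k$-set. Use the consecutive windows of lengths $k$ and $k+1$ in this sequence.

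Among the lower cells of the funnel and chain, the only facets of $\tau_i$ are $\sigma_i$ and, if $i<\ell$, $\sigma_{i+1}$. So the combined matching $W_0$ is acyclic. By (2),
$$|W_0|\le(|\mathcal A|+2|\mathcal B|)M^k+O(M^{k-1})\le\frac{3+o(1)}{k+1}\binom pkM^k.\tag{4}$$

**The complex.** Add a vertex $\omega$. Let $H$ consist of:

* the cells of $W_0$ and all transversal $k$-sets;
* all transversal $(k+1)$-sets having a facet with support in $\mathcal A$;
* the sets $\sigma\omega$, for $(\sigma,\tau)\in W_0$.

Take the forks $[\sigma;\tau,\sigma\omega]$ for $(\sigma,\tau)\in W_0$. Since $\sigma\omega$ has only one facet in $H$, every choice of fork edges is acyclic.

An edge between critical cells of $H$ joins two transversal sets. Its upper cell leads through the funnel and chain to every tile, and its lower cell is a facet of a tile. So the edge is blocked.

Let $D$ consist of the subsets of members of $H$ that are not themselves in $H$, including $\emptyset$. It is downward closed. Each of its $k$-sets contains one of the $O(1)$ added vertices, or two vertices with equal first coordinates and consecutive second coordinates. Hence $|D|=O(M^{k-1})$.

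With two further vertices $\alpha,\beta$ and the notation of Section 3, let $K$ have the faces
$$H\ \cup\ \{u^0,u^c,u^m:u\in D\}\ \cup\ \{\emptyset^1\}.$$
This is a $k$-dimensional simplicial complex. Add a $\vee$-fork over each nonempty $u\in D$ and a $\wedge$-fork over $\emptyset$. These forks cover the subcomplex $K\setminus H$ and create no cycles, by Lemma 4. Their critical cells are $c$-cells and have no critical neighbours.

The distinguished matching is therefore maximal, of size $w=|W_0|+|D|$. By Lemma 2, $S^{w-1}$ is a homotopy retract of $\mathfrak M(K)$, so $\eta(K)\le w$.

Finally, $d$ is at most the number of vertices, which is $pM+O(1)$, while
$$h\ge(k+1)\,\theta\binom p{k+1}M^{k+1}=\theta(p-k)\binom pkM^{k+1}.$$
It follows that
$$\frac hd\ge(\theta-o(1))\frac{k}{k+1}\binom pkM^k.$$
By (3) and (4), $w<8h/(kd)$ for large $M$. This proves part 2. ∎
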